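# Condensation in degree-weighted random simple graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study sparse random simple graphs with a fixed number of edges, in which every vertex carries a heavy-tailed weight depending on its degree. For multigraphs, the edges in excess of a critical density all attach to one vertex. Dorogovtsev, Mendes, Povolotsky and Samukhin predicted in 2005 that in a simple graph they are shared by a core of polynomially many hubs. We prove this prediction with sharp constants, and we determine the largest degree and the limit law of typical distances. At the critical density, for power laws of exponent $\gamma\in(2,3)$, we prove that the degrees are cut off at $n^{1/(5-\gamma)}$. This decides between two competing predictions, and we correct the predicted shape of the cut-off. We also obtain the logarithmic asymptotics of the probability that the configuration model with i.i.d. power-law degrees of infinite variance is simple.

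*Keywords.* Condensation, random simple graphs, configuration model, switchings, heavy tails.

*AMS subject classifications.* Primary 05C80, 60C05; secondary 60F10, 82B26.

## Introduction

Give $n$ vertices i.i.d. degrees with law $\pi$, condition the sum of the degrees to be about $\rho n$, and pair the half-edges uniformly at random. The resulting multigraph is a basic equilibrium model of a network [BCK01, DMS03]. Its degrees form a balls-in-boxes model [BBJ97], which is well understood. If $\pi$ is a power law and $\rho$ exceeds its mean, a single vertex receives the whole excess and the other degrees are asymptotically independent [AL11, Jan12].

**Simple graphs.** The giant vertex carries a linear number of loops, so this description fails once loops and multiple edges are forbidden. Dorogovtsev, Mendes, Povolotsky and Samukhin [DMPS05] studied the simple-graph model by a non-rigorous saddle-point computation. They predicted that the excess goes to a *core* of about $n^{2/3}(\log n)^{-1/3}$ vertices for power laws, and of about $n^{(2-\beta)/(3-\beta)}$ vertices when $\pi_k\approx e^{-k^\beta}$.

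At the critical density, for a power law of exponent $\gamma\in(2,3)$, they predicted a Gaussian cut-off of the degrees at $n^{1/(5-\gamma)}$. Burda and Krzywicki [BK03] had earlier proposed $n^{1/2}$. The review [DGM08] records both values, and simulations show strong finite-size corrections [WBJ08].

To our knowledge, none of these predictions has been proved. They depend on the probability that a pairing is simple, in a regime where it is stretched-exponentially small. This probability is known asymptotically when the maximal degree is $o(n^{1/4})$ [McK85] or $o(n^{1/3})$ [MW91], for nearly regular sequences [LW24], and for some heavy-tailed sequences, including power laws with $\gamma>5/2$ [GW16]. See also [Jan09, AHH19]. Our hubs have degree much larger than $n^{1/3}$. Estimates at exponential scale $n$, as in [BR15, Muk20], are too coarse to detect how many hubs there are.

**Notation and assumptions.** Let $\pi$ be a probability distribution on $\mathbb Z_+$ with mean $\rho_c\in(0,\infty)$. For an even integer $M=M_n$, let $\mathsf G_{n,M}$ be the random simple graph on $\{1,\dots,n\}$ with $M/2$ edges whose law is proportional to
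$$\prod_{v=1}^n d_v!\,\pi_{d_v},$$
where $d_v$ is the degree of $v$. This is the multigraph above, conditioned to be simple. Let $Z_{n,M}$ be the probability that $n$ i.i.d. degrees of law $\pi$ sum to $M$ and that their uniform pairing is simple. We write $N_k$ for the number of vertices of degree $k$ and $\Delta$ for the maximal degree. "Whp" means with probability tending to $1$.

Assumption **(H)** is that, for large $k$,
$$\pi_k=k^{-2}e^{-\phi(k)},$$
where $\phi$ is regularly varying with index $\beta\in[0,1)$ and $\liminf\phi(k)/\log k>0$. It covers power laws of exponent $\gamma>2$, lognormal tails and stretched exponential tails.

**The core.** Assume (H) and $M/n\to\rho>\rho_c$. Set $\delta=\rho-\rho_c$, and choose integers $D=D_n$ with
$$\frac{D^3}{\phi(D)}\sim\frac{2(1-\beta)\rho^2}{\delta}\,n. \tag{1}$$
The *core* is $\mathcal C=\{v:d_v\ge D/2\}$.

**Theorem 1.** *Assume (H) and $M/n\to\rho>\rho_c$.*

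*(i) For every $k$, $N_k/n\to\pi_k$ in probability.*

*(ii) For every $\varepsilon\in(0,1/2]$, in probability,*
$$\frac1n\sum_{v:\,|d_v/D-1|\le\varepsilon}d_v\longrightarrow\delta\qquad\text{and}\qquad \frac{D}{n}\,|\mathcal C|\longrightarrow\delta .$$

*(iii) $-\log Z_{n,M}\sim\frac{3-\beta}{2}\,\delta\, n\,\phi(D)/D$.*

If $\pi_k=k^{-\gamma+o(1)}$ with $\gamma>2$, then
$$D\sim\Big(\frac{2(\gamma-2)\rho^2}{3\delta}\,n\log n\Big)^{1/3}.$$
If $\phi(k)\sim k^\beta$ with $\beta>0$, then $D$ is of order $n^{1/(3-\beta)}$. Both values agree with [DMPS05].

Informally, creating $\delta n/D$ hubs of degree about $D$ costs $\delta n\phi(D)/D$, and avoiding multiple edges between them costs $(\delta D/\rho)^2/4$. The choice (1) minimizes the sum.

**Degrees in the core.** Almost all hubs have degree close to $D$, but the largest one need not.

**Theorem 2.** *Under the assumptions of Theorem 1:*

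*(i) $\ \Delta/D-1-\sqrt{2\log D/\phi(D)}\to0$ in probability.*

*(ii) Suppose that $\pi_k$ is regularly varying with index $-\gamma<-2$, and let $\mathfrak m$ be a median of $(d_v)_{v\in\mathcal C}$. The empirical distribution of*
$$\Big(\sqrt{2\phi(D)}\;\frac{d_v-\mathfrak m}{D}\Big)_{v\in\mathcal C}$$
*converges weakly, in probability, to the standard normal law.*

For a power law, (i) gives $\Delta/D\to1+\sqrt{2/(\gamma-2)}$. The Gaussian peak in (ii) corresponds to formula (5) of [DMPS05].

**Distances.** Let $G(x)=\sum_k\pi_kx^k$, $u_0=1$ and $u_{r+1}=G'(u_r)/\rho$. Let $\mathsf H_1,\mathsf H_2$ be i.i.d. variables in $\{1,2,\dots\}\cup\{\infty\}$ with $\mathbb P(\mathsf H_1>r)=G(u_r)$.

**Theorem 3.** *Under the assumptions of Theorem 1:*

*(i) The proportion of edges with both ends in $\mathcal C$ converges in probability to $(\delta/\rho)^2$.*

*(ii) If $o_1,o_2$ are independent uniform vertices, then for every $r\in\mathbb Z_+\cup\{\infty\}$,*
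$$\mathbb P\big(\operatorname{dist}(o_1,o_2)=r\big)\longrightarrow\mathbb P(\mathsf H_1+\mathsf H_2+2=r).$$

Here $\mathsf H_i$ is the distance from $o_i$ to the core. Two typical hubs are at distance exactly $2$.

**The critical window.** Now suppose that $\pi_k\sim Ak^{-\gamma}$ with $2<\gamma<3$, and set $K=n^{1/(5-\gamma)}$. For $\lambda\in\mathbb R$ and $\kappa>0$, define
$$F(\lambda,\kappa)=\rho_c^2\kappa^2+A\int_0^\infty\big(e^{\lambda u-\kappa u^2}-1-\lambda u\big)u^{-\gamma}\,du,\qquad I(t)=\max_{\lambda,\kappa}\big(\lambda t-F(\lambda,\kappa)\big).$$
By Lemma 2.3 below, the maximum is attained at the unique solution $(\lambda,\kappa)$ of
$$A\int_0^\infty\big(e^{\lambda u-\kappa u^2}-1\big)u^{1-\gamma}\,du=t,\qquad A\int_0^\infty e^{\lambda u-\kappa u^2}u^{2-\gamma}\,du=2\rho_c^2\kappa. \tag{2}$$

**Theorem 4.** *Suppose that $\pi_k\sim Ak^{-\gamma}$ with $2<\gamma<3$, and that $M=\rho_cn+(t+o(1))\,nK^{2-\gamma}$ for some $t\in\mathbb R$. Let $(\lambda,\kappa)$ solve (2).*

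*(i) $-\log Z_{n,M}\sim I(t)\,n^{(6-2\gamma)/(5-\gamma)}$.*

*(ii) In probability, $N_k/n\to\pi_k$ for every $k$, and for $0<x<y$,*
$$\frac{\#\{v:xK\le d_v\le yK\}}{nK^{1-\gamma}}\longrightarrow A\int_x^y e^{\lambda u-\kappa u^2}u^{-\gamma}\,du.$$

*(iii) In probability,*
$$\frac{\Delta}{K\sqrt{\log n}}\longrightarrow\sqrt{\frac{6-2\gamma}{(5-\gamma)\kappa}}.$$

The cut-off exponent is therefore $1/(5-\gamma)$. However, the pure Gaussian cut-off stated for the critical density in formula (9) of [DMPS05] corresponds to
$$\lambda=0,\qquad\kappa=\kappa_0:=\Big(\frac{A}{4\rho_c^2}\,\Gamma\Big(\frac{3-\gamma}2\Big)\Big)^{2/(5-\gamma)},\qquad t=t_0:=-\frac{A}{\gamma-2}\,\Gamma\Big(2-\frac\gamma2\Big)\kappa_0^{\gamma/2-1}<0.$$
At the critical density itself, $t=0$ and $\lambda>0$. The degrees just below the cut-off are then over-represented.

The value $t_0$ is selected when the number of edges is not fixed. The *repeated configuration model* is the configuration model with i.i.d. degrees, conditioned on the event $\mathcal S_n$ that the degree sum is even and the pairing is simple. Britton, Deijfen and Martin-Löf [BDM06] analysed it for degrees with finite variance.

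**Corollary 1.** *If $\pi_k\sim Ak^{-\gamma}$ with $2<\gamma<3$, then*
$$-\log\mathbb P(\mathcal S_n)\sim\frac{5-\gamma}{\gamma-1}\,\rho_c^2\kappa_0^2\;n^{(6-2\gamma)/(5-\gamma)}.$$
*Given $\mathcal S_n$, the degree sum is $\rho_cn+(t_0+o_{\mathbb P}(1))\,nK^{2-\gamma}$, and assertions (ii) and (iii) of Theorem 4 hold with $\lambda=0$ and $\kappa=\kappa_0$.*

Section 1 computes how the probability of simplicity changes when vertices are merged. The error is relative to the change itself, which lets us follow a single hub. Section 2 contains the proofs of the theorems, and Section 3 lists some remaining questions.

## 1. The configuration model

### 1.1 Basic definitions

Let $d=(d_v)$ be a finite family of nonnegative integers with even sum $M>0$, and attach $d_v$ half-edges to $v$. A *pairing* is a perfect matching of the half-edges. A set of disjoint pairs is *simple* if it creates no loop and no multiple edge. Let $S(d)$ be the proportion of pairings that are simple, and set
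$$\Delta(d)=\max_v d_v,\qquad\sigma(d)=\frac1M\sum_vd_v^2\in[1,\Delta(d)].$$
A simple graph with degrees $d$ comes from $\prod_v d_v!$ pairings. Hence the degree sequence of $\mathsf G_{n,M}$ has law
$$\mathbb P(d)=\frac{S(d)}{Z_{n,M}}\prod_v\pi_{d_v},\qquad\sum_vd_v=M. \tag{3}$$
Given its degrees, $\mathsf G_{n,M}$ is the graph of a uniform simple pairing.

To *merge* two vertices is to replace them by one vertex carrying all their half-edges. We write $d'\preceq d$ if $d$ is obtained from $d'$ by successive merges. A pairing that is simple for $d$ is then simple for $d'$, so $S(d)\le S(d')$.

### 1.2 Switchings

The following estimate is a form of McKay's bounds on subgraph probabilities [McK81]. We include the switching proof.

**Lemma 1.1.** *Fix $j\ge1$. Suppose that $S(d)>0$ and that $\Delta^2/M$ is small enough in terms of $j$. Let $\mathcal P$ be a uniform simple pairing. For every simple set $H$ of at most $j$ pairs,*
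$$\mathbb P(H\subset\mathcal P)=\big(1+O_j(\Delta^2/M)\big)M^{-|H|}.$$

*Proof.* Write $v(x)$ for the vertex of a half-edge $x$. Let $H\cup\{xy\}$ be simple and of bounded size, with $\mathbb P(H\subset\mathcal P)>0$. By induction, it suffices to estimate $\mathbb P(xy\in\mathcal P\mid H\subset\mathcal P)$.

Take a simple pairing containing $H\cup\{xy\}$. Choose in it an ordered pair $x'y'\notin H$ such that $v(x')$ and $v(y')$ are at distance at least $2$ from both $v(x)$ and $v(y)$. There are at least $M-4\Delta^2-2|H|$ choices. Replacing $xy,x'y'$ by $xx',yy'$ gives a simple pairing containing $H$, and this operation is injective. Therefore
$$\mathbb P(xy\in\mathcal P\mid H\subset\mathcal P)\le\frac1{M-4\Delta^2-2|H|}.$$
In particular, given $H\subset\mathcal P$, any $i\le3$ further pairs are all present with probability at most $(2/M)^i$.

Conversely, take a simple pairing containing $H$, and let $x',y'$ be the partners of $x,y$. The reverse operation is at most $M$-to-one. It gives a simple pairing containing $H\cup\{xy\}$ unless one of the following occurs.

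- The vertices $v(x)$ and $v(y)$ are adjacent. This has conditional probability $O(\Delta^2/M)$.
- We have $v(x')=v(y')$. There are at most $M\Delta$ choices of $(x',y')$, so this has conditional probability $O(\Delta/M)$.
- The vertices $v(x')$ and $v(y')$ are joined by a third pair. If that pair is in $H$, there are $O(\Delta^2)$ choices, each of probability $O(M^{-2})$. Otherwise there are at most $(M\Delta)^2$ choices, each of probability $O(M^{-3})$.

This gives the lower bound $(1-O(\Delta^2/M))/M$. ∎

### 1.3 Merging vertices

**Proposition 1.2.** *If $d'\preceq d$ and $\eta:=\Delta(d)^2/M$ is below a small absolute constant, then $S(d)>0$ and*
$$\log\frac{S(d')}{S(d)}=(1+O(\eta))\,\frac{\sigma(d)^2-\sigma(d')^2}{4},$$
*with an absolute implied constant. In particular, $-\log S(d)=(1+O(\eta))(\sigma(d)^2-1)/4$.*

The last formula has the same main term as the formula of [McK85]. Comparing neighbouring degree sequences is also the principle of [LW24].

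*Proof.* Merging increases $\sigma$, so it suffices to treat one merge of two vertices of positive degree.

First merge a leaf, with half-edge $x$, into a vertex $w$ of degree $p$, and suppose that $S(d')>0$. A simple pairing for $d'$ ceases to be simple exactly when the partner of $x$ lies at $w$ or at a neighbour of $w$. This is a disjoint union of events that prescribe one or two pairs. By Lemma 1.1, its probability is
$$(1+O(\eta))\Big(\frac pM+\sum_{v\ne w}\frac{p\,d'_v(d'_v-1)}{M^2}\Big)=(1+O(\eta))\frac{p\,\sigma(d')}{M}=O(\eta).$$
Since $\sigma(d)=\sigma(d')+2p/M$, the formula follows in this case. Every sequence is obtained by such merges from a sequence of ones, for which $S=1$. This proves positivity and the last assertion.

Now merge vertices of degrees $p\ge p'$. Let $d''$ be obtained from $d'$ by splitting the second vertex into $p'$ leaves. The first case applies repeatedly to $d''\preceq d'$ and to $d''\preceq d$. Moreover,
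$$\sigma(d')-\sigma(d'')=\frac{p'(p'-1)}M\le\frac{2pp'}M=\sigma(d)-\sigma(d').$$
Both errors are thus $O(\eta)(\sigma(d)^2-\sigma(d')^2)$, and subtracting the two formulas concludes the proof. ∎

### 1.4 Regularly varying functions

Under (H), we use two standard facts [BGT87, Theorems 1.5.2 and 1.5.6]. For fixed $\alpha>0$, as $D\to\infty$,
$$\frac{\phi(k)}k=\frac{\phi(D)}D\Big(\Big(\frac kD\Big)^{\beta-1}+o(1)\Big)\quad\text{uniformly in }k\ge\alpha D. \tag{4}$$
There is also $k_0$ such that
$$\frac{k\,\phi(D)}{D}\le2\Big(\frac kD\Big)^{(1-\beta)/2}\phi(k)\quad\text{for }k_0\le k\le D. \tag{5}$$

## 2. Limit theorems for degree-weighted simple graphs

We call (C) the setting of Theorem 1 and (W) that of Theorem 4. To treat them together, we use the following parameters.

| | $D$ | $h$ | $\ell$ | $\kappa$ |
|---|---|---|---|---|
| (C) | as in (1) | $n/D$ | $\phi(D)$ | $1-\beta$ |
| (W) | $\lfloor K\rfloor$ | $nD^{1-\gamma}$ | $1$ | as in (2) |

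Thus $h$ is the order of the number of vertices with degree of order $D$. Set
$$s=h\ell,\qquad\kappa_n=\frac{\kappa\ell}{D^2},\qquad\sigma_n=2\kappa_nM,\qquad b=\lceil\log^2n\rceil,\qquad L=bD.$$
In both settings, $D$, $h$ and $n/L^2$ grow at least like positive powers of $n$, and $s=o(n)$. Also,
$$M\sigma_n\asymp hD^2,\qquad\sigma_n^2\asymp s,\qquad\pi_k\ge e^{-C\ell\log n}\ \text{ for }D/2\le k\le2D. \tag{6}$$
More precisely, in (C) we have $\sigma_n\sim\delta D/\rho$ and $\sigma_n^2/4\sim(1-\beta)\delta s/2$. In (W) we have $hD^4\sim n^2$ and $\sigma_n^2/4\sim\rho_c^2\kappa^2h$.

Throughout, $u$ stands for $k/D$, and $c,C$ are positive constants that may change from line to line.

### 2.1 Bounds on the partition function

Set $q(k)=k^2$ for $k\le L$ and $q(k)=kL/2$ for $k>L$, and let $Q(d)=\sum_vq(d_v)$. Split each vertex of degree $k>L$ into $\lfloor k/L\rfloor$ vertices of degree $L$ and a remainder. Monotonicity and Proposition 1.2 then give, for every sequence $d$ with sum $M\ge\rho_cn/2$,
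$$S(d)\le\exp\Big(1-(1-o(1))\frac{Q(d)^2}{4M^2}\Big). \tag{7}$$
We linearize the square. This step replaces the Gaussian integration in [DMPS05].

**Lemma 2.1.** *For $M\ge\rho_cn/2$, $\xi\in\mathbb R$, $\zeta\ge0$ and $g:\mathbb Z_+\to\mathbb R$, with a uniform $o(1)$,*
$$Z_{n,M}\,\mathbb E\Big[e^{\sum_vg(d_v)}\Big]\le e^{1+(1+o(1))\zeta^2M^2-\xi M}\,\Phi^n,\qquad\Phi:=\sum_k\pi_ke^{\xi k-\zeta q(k)+g(k)}.$$

*Proof.* For $0\le\eta<1$ we have $(1-\eta)Q^2/(4M^2)\ge\zeta Q-\zeta^2M^2/(1-\eta)$. Insert this and (7) into (3). Then multiply by $e^{\xi(\sum_v d_v-M)}=1$ and drop the constraint on the sum. ∎

For the lower bound, let $j=\lceil h^{2/3}\rceil$ and write $\operatorname{Ent}(\mu|\pi)=\sum_k\mu_k\log(\mu_k/\pi_k)$.

**Lemma 2.2.** *Let $\mu=\mu^{(n)}$ be a probability distribution on $\{0,\dots,L\}$ such that*
$$(n-j)\sum_kk\mu_k=M-jD,\qquad\widehat\sigma:=\frac nM\sum_kk^2\mu_k=O(\sigma_n).$$
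*Then $-\log Z_{n,M}\le(1+o(1))\,n\operatorname{Ent}(\mu|\pi)+\widehat\sigma^2/4+o(s)$.*

*Proof.* Let $X_1,\dots,X_{n-j}$ be i.i.d. with law $\mu$. By (6), the variances of $\sum X_i$ and $\sum X_i^2$ are $O(hD^2)$ and $O(b^2hD^4)$. By Chebyshev's inequality, the set $E$ of vectors in $\{0,\dots,L\}^{n-j}$ with
$$\Big|\sum X_i-(M-jD)\Big|\le jD/4,\qquad\sum X_i^2\le M\widehat\sigma+jD^2$$
has $\mu^{\otimes(n-j)}$-probability tending to $1$. The standard entropy inequality gives
$$\mu^{\otimes(n-j)}(E)\,\log\frac1{\pi^{\otimes(n-j)}(E)}\le n\operatorname{Ent}(\mu|\pi)+\log2.$$
Each vector of $E$ can be completed to a sequence of sum $M$ by $j$ degrees in $[D/2,2D]$. Their $\pi$-weight is at least $e^{-Cj\ell\log n}=e^{-o(s)}$. The completed sequence has $\sigma\le\widehat\sigma+o(\sigma_n)$, so $S\ge e^{-\widehat\sigma^2/4-o(s)}$ by Proposition 1.2. ∎

### 2.2 The condensed phase

In setting (C), let
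$$\psi(u)=u^{\beta-1}+(1-\beta)u-(2-\beta),\qquad u>0.$$
This function is strictly convex and nonnegative, and it vanishes only at $u=1$.

*Proof of Theorem 1.* **Lower bound on $Z_{n,M}$.** Fix $\varepsilon\in(0,1/2)$. Let $\mu$ be the mixture of $\pi(\,\cdot\mid k\le D/2)$, with weight $1-p$, and of the uniform law on $\{k:|k-D|\le\varepsilon D\}$, with weight $p$. Choose $p$ so that the condition on the mean in Lemma 2.2 holds. Then $p\sim\delta/D$.

Since $\pi$ has finite mean, $\sum_{k\le D/2}k^2\pi_k=o(D)$ and $\sum_{k>D/2}\pi_k=o(1/D)$. Hence $\widehat\sigma\le(1+O(\varepsilon))\sigma_n$ for large $n$, and
$$\operatorname{Ent}(\mu|\pi)\le o(1/D)+p\max_{|k-D|\le\varepsilon D}\Big(\log\frac{pk^2}{\varepsilon D}+\phi(k)\Big)\le(1+O(\varepsilon))\frac{\delta\ell}D.$$
Lemma 2.2, with $\varepsilon\to0$, yields
$$-\log Z_{n,M}\le\Big(\delta+\frac{(1-\beta)\delta}2+o(1)\Big)s=\Big(\frac{3-\beta}2\,\delta+o(1)\Big)s. \tag{8}$$

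**Upper bound on $Z_{n,M}$.** Fix $\varepsilon\in(0,1/2]$, $\eta\in(0,1)$ and $R\ge1$, and put $\tau_R=\sum_{k>R}k\pi_k$. Choose $\theta\in(0,1-\beta)$ such that $\psi(u)\ge\theta\max(1,u)$ whenever $|u-1|>\varepsilon$. We apply Lemma 2.1 with
$$\xi=(2-\beta-\eta)\frac\ell D,\qquad\zeta=\kappa_n,\qquad g(k)=\theta\,\frac\ell D\,\max\Big(k,\frac{q(k)}D\Big)\mathbf 1_{\{k>R,\ |u-1|>\varepsilon\}}.$$
By (5), we can fix $\alpha\in(0,1)$ such that $\xi k+g(k)\le3\ell k/D\le\phi(k)/2$ for $k_0\le k<\alpha D$. We have $e^z-1\le ze^z$ and $\sum_{k\ge k_0}k\pi_ke^{\phi(k)/2}<\infty$. Dominated convergence therefore gives
$$\sum_{k<\alpha D}\pi_k\big(e^{\xi k+g(k)}-1\big)\le\xi\rho_c+(\theta\tau_R+o(1))\frac\ell D.$$
For $\alpha D\le k\le L$ and large $n$, (4) and the choice of $\theta$ give
$$-\phi(k)+\xi k-\zeta q(k)+g(k)\le\frac{k\ell}D\,(-\eta+o(1))\le0.$$
For $k>L$, the same exponent is at most $\frac{k\ell}{D}\big(2-(1-\beta-\theta)b/2\big)\le0$. So the terms $k\ge\alpha D$ contribute at most $\sum_{k\ge\alpha D}k^{-2}=o(\ell/D)$ to $\Phi$.

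It follows that $n\log\Phi\le n\xi\rho_c+(\theta\tau_R+o(1))s$. Letting $\eta\to0$ in Lemma 2.1, we obtain
$$\log Z_{n,M}+\log\mathbb E\Big[e^{\sum_vg(d_v)}\Big]\le\Big(-\frac{3-\beta}2\,\delta+\theta\tau_R+o(1)\Big)s. \tag{9}$$
Since $g\ge0$ and $\tau_R\to0$ as $R\to\infty$, (8) and (9) prove (iii).

**Degrees.** By (3), any event $E$ concerning the degrees has probability at most $\pi^{\otimes n}(E)/Z_{n,M}$. As $Z_{n,M}=e^{-o(n)}$, Hoeffding's inequality gives (i).

By (8), (9) and Markov's inequality, whp
$$\sum_{v:\ d_v>R,\ |d_v/D-1|>\varepsilon}\max\big(d_v,\,q(d_v)/D\big)\le2\tau_Rn. \tag{10}$$
By (i), the vertices of degree at most $R$ have total degree $(\rho_c-\tau_R+o_{\mathbb P}(1))n$. Letting $R\to\infty$ gives the first convergence in (ii). Since $\varepsilon$ is arbitrary, this convergence and (10) give the second one. They also give $Q(d)/(nD)\to\delta$ in probability. ∎

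### 2.3 The critical window

**Lemma 2.3.** *For every $t$, the system (2) has a unique solution, and this solution attains $I(t)$. Its coordinate $\lambda$ is strictly increasing in $t$. The function $I$ is continuous and has a unique minimum at $t_0$, with $I(t_0)=\frac{5-\gamma}{\gamma-1}\rho_c^2\kappa_0^2$.*

*Proof.* The function $F$ is smooth and strictly convex, and (2) says that $\nabla F=(t,0)$. For fixed $\lambda$, the derivative $\partial_\kappa F$ is negative for small $\kappa$ and positive for large $\kappa$. So $F_*(\lambda)=\min_\kappa F(\lambda,\kappa)$ is attained at a unique point, and $F_*$ is smooth and strictly convex.

As $\lambda\to-\infty$,
$$F_*'(\lambda)\le-A\int_0^\infty(1-e^{\lambda u})u^{1-\gamma}du\longrightarrow-\infty.$$
For $\lambda>0$, using $e^z\ge1+z$ when $u\le1$, we have
$$F(\lambda,\kappa)\ge\rho_c^2\kappa^2+A\int_1^2e^{\lambda u-\kappa u^2}u^{-\gamma}du-C(1+\kappa+\lambda).$$
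Treating $\kappa\ge\lambda/4$ and $\kappa<\lambda/4$ separately shows that $F_*(\lambda)/\lambda\to\infty$ as $\lambda\to\infty$.

Thus $F_*'$ is an increasing bijection of $\mathbb R$, and $I$ is the Legendre transform of $F_*$. It is minimal at $F_*'(0)$, with value $-F_*(0)$. For $\lambda=0$, the second equation of (2) gives $\kappa=\kappa_0$. The values of $t_0$ and $I(t_0)$ follow from
$$\int_0^\infty(1-e^{-\kappa u^2})u^{-p-1}du=\frac{\kappa^{p/2}}p\,\Gamma\Big(1-\frac p2\Big),\qquad0<p<2.\qquad∎$$

*Proof of Theorem 4 (i) and (ii).* Put $t_M=(M-\rho_cn)/(hD)$. Fix any $\lambda'\in\mathbb R$ and $\kappa'>0$, and apply Lemma 2.1 with $\xi=\lambda'/D$, $\zeta=\kappa'/D^2$ and $g=0$. We have
$$|e^{\xi k-\zeta q(k)}-1-\xi k|\le C\min(u,u^2),\qquad n\pi_k\le C\,\frac hD\,u^{-\gamma}.$$
By dominated convergence of Riemann sums,
$$n(\Phi-1)=n\xi\rho_c+h\big(F(\lambda',\kappa')-\rho_c^2\kappa'^2+o(1)\big). \tag{11}$$
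Consequently, uniformly for $\rho_cn/2\le M\le2\rho_cn$,
$$\frac1h\log Z_{n,M}\le F(\lambda',\kappa')-\lambda't_M+\kappa'^2\Big(\frac{M^2}{n^2}-\rho_c^2\Big)+o(1). \tag{12}$$
Taking $(\lambda',\kappa')=(\lambda,\kappa)$ gives $\log Z_{n,M}\le-(I(t)+o(1))h$.

For the lower bound, let
$$\mu_k=\widetilde\Phi^{-1}\pi_k\,e^{\lambda_nu-\kappa u^2}\mathbf 1_{\{k\le L\}},$$
where $\widetilde\Phi$ is the normalizing constant and $\lambda_n$ is bounded. The expansion (11) holds for $\widetilde\Phi$ with $(\lambda',\kappa')=(\lambda_n,\kappa)$. In particular, $\widetilde\Phi=1+O(1/D)$. Since $n/D=o(hD)$, we get, locally uniformly in $\lambda_n$,
$$n\sum_kk\mu_k=\rho_cn+hD\Big(A\int_0^\infty\big(e^{\lambda_nu-\kappa u^2}-1\big)u^{1-\gamma}du+o(1)\Big).$$
The integral is strictly increasing in $\lambda_n$. By (2) and the intermediate value theorem, we can choose $\lambda_n\to\lambda$ so that the condition on the mean in Lemma 2.2 holds.

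The second equation of (2) then gives $n\sum_kk^2\mu_k\sim2\rho_c^2\kappa hD^2$, so $\widehat\sigma\sim\sigma_n$. Using $n/D^2=o(h)$, we find
$$n\operatorname{Ent}(\mu|\pi)=\frac{n\lambda_n}D\sum_kk\mu_k-\frac{n\kappa}{D^2}\sum_kk^2\mu_k-n\log\widetilde\Phi=h\big(I(t)-\rho_c^2\kappa^2+o(1)\big).$$
Lemma 2.2 now proves (i). The convergence of $N_k/n$ follows as in Section 2.2.

Next, repeat the upper bound with $g(k)=\theta\,\mathbf 1_{[x,y]}(u)$, or with $g(k)=\theta q(k)/D^2$, where $|\theta|<\kappa$. Write $w(u)=\mathbf 1_{[x,y]}(u)$ in the first case and $w(u)=u^2$ in the second. Together with (i), this gives
$$\limsup_{n\to\infty}\frac1h\log\mathbb E\Big[e^{\sum_vg(d_v)}\Big]\le A\int_0^\infty\big(e^{\theta w(u)}-1\big)e^{\lambda u-\kappa u^2}u^{-\gamma}du.$$
The right side is differentiable at $\theta=0$. Chernoff's bound, with small $\theta$ of either sign, proves (ii). It also shows that $Q(d)/(hD^2)\to2\rho_c^2\kappa$ in probability. ∎

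For a set $J$ of integers, let $X_J=\sum_{k\in J}N_k$. Put $J_\varepsilon=\{k:|u-1|\le\varepsilon\}$. In both (C) and (W), we have now shown that, in probability,
$$\frac{N_k}n\to\pi_k,\qquad\frac{Q(d)}{M\sigma_n}\to1,\qquad\frac{X_{J_\varepsilon}}h\to\text{a positive constant}\quad(0<\varepsilon\le1/2). \tag{13}$$

### 2.4 Excluding very large degrees

The bounds above have errors $e^{o(s)}$ and say nothing about individual vertices. For the rest of the paper, fix $a\ge1$ with $\pi_a\pi_{a+1}>0$.

**Lemma 2.4.** *In both (C) and (W), $\Delta\le L$ whp.*

*Proof.* By (13), we may restrict to sequences $d$ with $N_a\ge\pi_an/2$ and $X_{J_{1/2}}\ge ch$. Suppose that $\Delta(d)>L$. Split each vertex of degree $k>L$ into $\lceil k/D\rceil>b$ parts, as equal as possible. The parts have degrees in $[D/2,D]$. Let $r$ be their total number, so that $r\le2M/D=o(n)$. Call the resulting sequence $d^0$, and form two further sequences from it.

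- In $d^1$, the parts of each split vertex are merged in as many groups of $b$ as possible. There are at least $r/(2b)$ groups in total.
- In $d^*$, each split vertex keeps one of its parts. The other parts are merged into distinct vertices of degree $a$, chosen by a fixed rule.

Both have maximal degree at most $L$, and $d^0\preceq d^1\preceq d$. Moreover,
$$\sigma(d^0)\ge c\sigma_n,\qquad\sigma(d^1)-\sigma(d^0)\ge\frac{r(b-1)D^2}{8M},\qquad\sigma(d^*)-\sigma(d^0)\le\frac{2raD}M.$$
Since $\sigma_nD^2/M=2\kappa\ell$ and $\sigma(d^*)\le L$, Proposition 1.2 gives
$$S(d)\le S(d^1)\le e^{-crb\ell}S(d^0)\le e^{r-crb\ell}S(d^*).$$
The sequence $d^*$ has $n$ entries and sum $M$. It differs from $d$ in $r$ entries, and their new values lie in $[D/2,2D]$. By (3) and (6),
$$\mathbb P(d)\le e^{r+Cr\ell\log n-crb\ell}\,\mathbb P(d^*).$$
Given $d^*$ and $r$, there are at most $(nM)^r$ possible sequences $d$. The total probability of the sequences considered is therefore at most
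$$\sum_{r\ge1}\big(nM\,e^{1+C\ell\log n-cb\ell}\big)^r,$$
which tends to $0$ because $b\ge\log^2n$. ∎

### 2.5 Inserting a hub

By (3), the vector $N=(N_k)$ has law
$$p(N)=\frac{n!}{Z_{n,M}}\,S(N)\prod_k\frac{\pi_k^{N_k}}{N_k!}.$$
For $D/2\le k\le L$, let $T_k$ be the operation that turns one vertex of degree $a$ into a vertex of degree $k$, and $k-a$ vertices of degree $a+1$ into vertices of degree $a$. It preserves $n$ and $M$. Define
$$\Lambda_k(N)=\frac{(N_k+1)\,p(T_kN)}{p(N)},\qquad\widehat\lambda=\log\frac{\pi_aN_{a+1}}{\pi_{a+1}N_a},\qquad\widehat\kappa=\frac{\sigma}{2M},$$
and put $\Lambda_J=\sum_{k\in J}\Lambda_k$.

Let $\mathcal G(\varepsilon)$ be the set of vectors with $p(N)>0$ and $\Delta\le L$ for which each of
$$\frac{N_a}{n\pi_a},\qquad\frac{N_{a+1}}{n\pi_{a+1}},\qquad\frac\sigma{\sigma_n}$$
is within $\varepsilon$ of $1$. By (13) and Lemma 2.4, there is a sequence $\varepsilon_n\to0$, with $\varepsilon_n\ge1/\log n$, such that $N\in\mathcal G(\varepsilon_n/2)$ whp. Write $\mathcal G^-,\mathcal G,\mathcal G^+$ for the sets with parameters $\varepsilon_n/2,\varepsilon_n,2\varepsilon_n$.

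The map $T_k$ changes the three ratios by $O(L^2/n)$, and so does its inverse, which is defined when $N_k\ge1$. Both maps therefore send $\mathcal G^-$ into $\mathcal G$ and $\mathcal G$ into $\mathcal G^+$.

**Lemma 2.5.** *Uniformly for $N\in\mathcal G^+$ and $D/2\le k\le L$,*
$$\Lambda_k=(1+o(1))\,n\pi_k\exp\Big(\widehat\lambda k-\big(1+O(L^2/n)\big)\widehat\kappa k^2\Big).$$

*Proof.* The factorials and the powers of $\pi$ contribute
$$\pi_k\,\frac{N_a}{\pi_a}\,e^{\widehat\lambda(k-a)+O(L^2/n)},$$
and $\widehat\lambda=o(1)$. Let $N^\circ$ be obtained from $N$ by splitting off a leaf from each of $k-a$ vertices of degree $a+1$. Both $N$ and $T_kN$ arise from $N^\circ$ by merges. These increase $\sigma$ by $O(k/M)$ and by $(k^2+O(k))/M$ respectively. Applying Proposition 1.2 twice gives
$$\log\frac{S(N)}{S(T_kN)}=\big(1+O(L^2/n)\big)\widehat\kappa k^2+O(L^2/n).\qquad∎$$

The definition of $\Lambda_k$ gives a discrete form of the Georgii–Nguyen–Zessin formula [NZ79]. For every $H\ge0$,
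$$\mathbb E\big[\Lambda_k(N)H(T_kN);\,\mathcal G^+\big]=\mathbb E\big[N_kH(N);\,T_k\mathcal G^+\big], \tag{14}$$
and $T_k\mathcal G^+$ contains $\mathcal G\cap\{N_k\ge1\}$. Summing over $k$ in a set $J\subset[D/2,L]$ yields two bounds.

**(A)** For $m\ge0$ and $z>0$, we have $\mathbb P(\mathcal G,\ X_J\le m,\ \Lambda_J\ge z)\le(m+1)/z$. To see this, take $H=\mathbf 1_{\{X_J\le m+1\}}$.

**(B)** Let $\mathcal B\subset\mathcal G$. Suppose that $\Lambda_J(N)\le z$ for every $N\in\mathcal G^+$ such that $T_kN\in\mathcal B$ for some $k\in J$. Then $\mathbb E[X_J;\mathcal B]\le z$. To see this, take $H=\mathbf 1_{\mathcal B}$.

Set $\widetilde\lambda=\widehat\lambda D/\ell$. The map $T_k$ changes this quantity by $O(LD/n)=o(\varepsilon_n)$. Lemma 2.5 and (4) give, uniformly on $\mathcal G^+$ and for $1/2\le u\le b$,
$$\Lambda_k=\frac n{k^2}\exp\Big(\ell\big[(\widetilde\lambda-2+\beta)u-u\psi(u)+o(u^2)\big]\Big)\quad\text{in (C)}, \tag{15}$$
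$$\Lambda_k=(1+o(1))\frac hD\,Au^{-\gamma}\exp\big(\widetilde\lambda u-(\kappa+o(1))u^2\big)\quad\text{in (W)}. \tag{16}$$

**Lemma 2.6.** *In (C), $\widetilde\lambda\to2-\beta$ in probability. In (W), $\widetilde\lambda$ is tight.*

*Proof.* In (C), fix $\eta>0$ and choose $J=J_\varepsilon$ with $u\psi(u)\le\eta/4$ on $J$. By (15), $\Lambda_J/h\to\infty$ uniformly on $\{\widetilde\lambda\ge2-\beta+\eta\}$, and $\Lambda_J/h\to0$ uniformly on $\{\widetilde\lambda\le2-\beta-\eta/2\}$. By (13), $X_J$ is of order $h$ whp. Hence (A) shows that $\mathbb P(\widetilde\lambda\ge2-\beta+\eta)\to0$. Bound (B) and Markov's inequality show that $\mathbb P(\widetilde\lambda\le2-\beta-\eta)\to0$.

In (W), take $J=J_{1/2}$ and $m\ge1$. By (16), $\Lambda_J\ge che^{m/2}$ if $\widetilde\lambda\ge m$, and $\Lambda_J\le Che^{-m/2}$ if $\widetilde\lambda\le1-m$. The same argument gives $\mathbb P(|\widetilde\lambda|\ge m)\le Ce^{-m/2}+o(1)$. ∎

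We now add conditions to the definition of $\mathcal G(\varepsilon)$, enlarging $\varepsilon_n$ if necessary. In (C), we require $|\widetilde\lambda-2+\beta|\le\varepsilon$ and $|X_{J_{1/2}}/(\delta h)-1|\le\varepsilon$. In (W), we require $|\widetilde\lambda|\le\varepsilon\sqrt{\log n}$. The stated properties of $\mathcal G^-,\mathcal G,\mathcal G^+$ remain valid, as do (14), (A) and (B).

### 2.6 The largest degree

*Proof of Theorem 2 (i) and Theorem 4 (iii).* Let $J$ be the set of integers in $[y,L]$, where $y\ge D/2$. If $\Lambda_J\to0$ uniformly on $\mathcal G^+$, then (B) gives $\Delta<y$ whp. If $\Lambda_J\to\infty$ uniformly on $\mathcal G^+$, then (A) with $m=0$ gives $\Delta\ge y$ whp.

In (C), take $y=xD$ with $x>1$ fixed. On $[x,\infty)$, the function $u\psi(u)$ is increasing and at least $cu^2$. So (15) gives
$$\Lambda_J=h\exp\big(-\ell\,(x\psi(x)+o(1))\big).$$
If $\beta>0$, then $\log h=o(\ell)$, so $\Delta<xD$ whp for every $x>1$. If $\beta=0$, then $x\psi(x)=(x-1)^2$ and $\log h\sim2\log D$. The ratio $2\log D/\ell$ is bounded by (H). Along any subsequence where it converges to some $\tau$, the threshold is $x=1+\sqrt\tau$. In both cases, $\Delta\ge(1-\varepsilon)D$ whp for every $\varepsilon>0$, by Theorem 1. This proves Theorem 2 (i).

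In (W), take $y=xD\sqrt{\log h}$ with $x>0$ fixed. Then (16) gives $\Lambda_J=h^{1-\kappa x^2+o(1)}$, so the threshold is $x=\kappa^{-1/2}$. Since $\log h\sim\frac{6-2\gamma}{5-\gamma}\log n$, Theorem 4 (iii) follows. ∎

### 2.7 Fluctuations of the hub degrees

*Proof of Theorem 2 (ii).* Here $\beta=0$ and $\ell\asymp\log n$, so $(L^2/n)\,\widehat\kappa L^2\to0$. Set
$$J=J_{1/2},\qquad\widehat D=\frac{\widehat\lambda}{2\widehat\kappa},\qquad w=\frac D{\sqrt{2\ell}}.$$
Uniformly on $\mathcal G^+$ and for $k\in J$, we have $\widehat D\sim D$, $2\widehat\kappa w^2\to1$ and
$$\Lambda_k=(1+o(1))\,n\pi_D\,u^{-\gamma}\,e^{\widehat\kappa\widehat D^2}e^{-\widehat\kappa(k-\widehat D)^2}. \tag{17}$$
Fix a Lipschitz function $f:\mathbb R\to[1,2]$, and put
$$f_k=f\Big(\frac{k-\widehat D}w\Big),\qquad X^f=\sum_{k\in J}f_kN_k,\qquad\Lambda^f=\sum_{k\in J}f_k\Lambda_k,\qquad Y=\frac{X^f}{\Lambda^f}.$$
By (17), $\Lambda^f/\Lambda_J$ converges to the standard Gaussian mean of $f$, uniformly on $\mathcal G^+$. We claim that $Y\to1$ in probability.

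For $k\in J$, the map $T_k$ changes $\widehat\lambda$ by $O(D/n)$ and $\widehat\kappa$ by $O(D^2/n^2)$. It therefore changes $\widehat D$ by $O(1)=o(w)$. Hence, when $N$ and $T_kN$ both lie in $\mathcal G^+$, it multiplies each $f_{k'}$ and $\Lambda_{k'}$ with $k'\in J$, as well as $X^f$ and $Y$, by $1+o(1)$. By (A) and (B), $\Lambda_J/h$ is tight in $(0,\infty)$, and so is $Y$.

Let $\chi\ge0$ be continuous with compact support in $(0,\infty)$. Apply (14) with $H=f_k\,\chi(Y)\mathbf 1_{\mathcal G}/X^f$, and sum over $k\in J$. The right side becomes $\mathbb E[\chi(Y);\mathcal G]$. On the left, the summed integrand is bounded on $\mathcal G^+$ and equals $\chi(Y)/Y+o(1)$ on $\mathcal G^-$. Thus
$$\mathbb E\big[\chi(Y)(1-1/Y);\,\mathcal G\big]\longrightarrow0.$$
Since $\chi$ is arbitrary, every subsequential limit of $Y$ equals $1$, which proves the claim.

Applying the claim to $f$ and to the constant $1$ shows that $X^f/X_J$ converges in probability to the Gaussian mean of $f$. By Theorem 1, $X_J/|\mathcal C|\to1$ in probability. The empirical law of $((d_v-\widehat D)/w)_{v\in\mathcal C}$ therefore converges to the standard normal law. In particular, $\mathfrak m=\widehat D+o_{\mathbb P}(w)$, and the result follows. ∎

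### 2.8 Distances

*Proof of Theorem 3.* We condition on the degrees. By Theorem 1, (13) and Lemma 2.4, we may assume that $\Delta\le L$, $\sigma\sim\sigma_n$ and $N_k/n\to\pi_k$. We may also assume that the core carries $(\delta+o(1))n$ half-edges, all but $o(n)$ of them at vertices of degree $(1+o(1))D$.

By Lemma 1.1, the number of edges inside the core has mean $(1+o(1))(\delta n)^2/(2M)$. Its second factorial moment is at most $1+o(1)$ times the square of the mean. Chebyshev's inequality gives (i).

For (ii), fix $R$. Explore the graph from $o_1$ and from $o_2$ up to depth $R$, without continuing beyond core vertices. Given a bounded number of revealed pairs, Lemma 1.1 shows that the partner of the next half-edge is uniform, up to $o(1)$ in total variation.

The two explored sets are therefore disjoint whp, and they converge to the first $R$ generations of two independent copies of the following tree. The root has $k$ children with probability $\pi_k$. Every other vertex is a *marked* leaf with probability $\delta/\rho$, and is unmarked with $k-1$ children with probability $k\pi_k/\rho$. Marked leaves correspond to core vertices of degree $(1+o(1))D$. By induction on $r$, the first $r$ generations contain no marked leaf with probability $G(u_r)$. So the depth of the first marked leaf has the law of $\mathsf H_1$.

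Condition on a bounded exploration, and let $c_1,c_2$ be distinct core vertices found by it. They are adjacent with probability $O(L^2/M)=o(1)$. Let $W$ count their common neighbours among the unexplored vertices. Paths through different common neighbours use disjoint pairs, so Lemma 1.1 gives
$$\mathbb E W\sim\frac{D^2\sigma_n}M=2(1-\beta)\ell\longrightarrow\infty,\qquad\mathbb E[W(W-1)]\le(1+o(1))(\mathbb EW)^2.$$
Hence $\operatorname{dist}(c_1,c_2)=2$ whp.

Since the explored sets are disjoint, a path of length at most $R$ from $o_1$ to $o_2$ must visit the core. Its first and last core vertices lie in the first and second explored sets respectively. It follows that
$$\mathbb P(\operatorname{dist}(o_1,o_2)\le R)\longrightarrow\mathbb P(\mathsf H_1+\mathsf H_2+2\le R).$$
Finally, a limiting tree with no marked leaf is almost surely finite. In that case an exploration of bounded depth reveals a whole connected component, which gives the convergence for $r=\infty$. ∎

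### 2.9 The repeated configuration model

*Proof of Corollary 1.* We have $\mathbb P(\mathcal S_n)=\sum_MZ_{n,M}$, where $M$ is even. Given $\mathcal S_n$ and the degree sum $M$, the graph is $\mathsf G_{n,M}$. We use the parameters $D,h,L$ of (W).

The values $M<\rho_cn/2$ contribute at most $e^{-cn}$. Suppose next that $M>2\rho_cn$. By Chernoff's bound, the i.i.d. degrees not exceeding $D$ sum to less than $3\rho_cn/2$, except with probability $e^{-cn/D}$. When they do, the remaining vertices carry at least $M/4$ half-edges. Then $Q\ge MD/4$, and (7) gives $S\le e^{-cD^2}$. Both $n/D$ and $D^2$ are much larger than $h$, so these values of $M$ are negligible.

There remain $O(n)$ values of $M$. For these, (12) with $\lambda'=\pm1$ and $\kappa'=1$ gives $\log Z_{n,M}\le(C-|t_M|)h$. Only bounded $t_M$ can therefore contribute.

Theorem 4 (i) holds along every sequence for which $t_M$ converges, and $I$ is continuous. So $-h^{-1}\log Z_{n,M}=I(t_M)+o(1)$, uniformly for bounded $t_M$. By Lemma 2.3, $-\log\mathbb P(\mathcal S_n)\sim I(t_0)h$, and $t_M\to t_0$ in conditional probability. The remaining assertions follow from Theorem 4 with $t=t_0$. ∎

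## 3. Extensions and comments

**The birth of the core with finite variance.** Theorem 4 concerns infinite variance, and we have not treated the critical density when $\pi$ has finite variance. In that case the ordinary vertices can absorb a small excess through Gaussian fluctuations. It would be interesting to find the smallest value of $M-\rho_cn$ at which a core appears.

**Infinite mean.** Proposition 1.2 does not require $M$ to be of order $n$, so it may also be useful for the repeated configuration model with $1<\gamma<2$. A cut-off at $D$ should then cost about $nD^{1-\gamma}$, and simplicity about $D^2$. This suggests a cut-off of order $n^{1/(\gamma+1)}$, which we have not proved.

**Faster growing weights.** The graph $\mathsf G_{n,M}$ is also defined when $\sum_k\pi_kz^k$ has radius of convergence zero. We expect the hubs to reach degree $\sqrt n$ or more for sufficiently fast growth. Proposition 1.2 then no longer applies, and a dense core should compete with a bounded number of stars.
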